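\documentclass[reqno,centertags,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsthm,amssymb,mathtools,dsfont}
\usepackage[margin=3cm]{geometry}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\ind}{\mathds{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Zero energy ground states]{Zero Energy Ground States:
An Elementary Proof of the Hundertmark--Jex--Lange Criteria}
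\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bound state whose energy reaches the essential spectrum may survive or
dissolve. Hundertmark, Jex, and Lange found sharp conditions on the tail of
the potential, in every dimension and to every logarithmic order, for each of
the two outcomes. We give a short proof of both criteria by inserting explicit
test functions into the Schr\"odinger equation. It needs neither a comparison
principle nor any regularity theory for eigenfunctions. As a consequence, the
local Kato class in their hypotheses can be replaced by $L^1_{loc}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Weakening the attraction in a quantum system pushes its ground state energy
towards the continuum. When the energy arrives there, the particle may or may
not remain bound. We study this alternative for Schr\"odinger operators
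\begin{equation}
  H=-\Delta+V
\end{equation}
on $L^2(\R^d)$, $d\ge1$, whose spectrum begins at zero.

The answer depends on the tail of $V$. In three dimensions, after earlier work
of Lieb \cite{Lie81} and Simon \cite{Sim81}, Benguria and Yarur
\cite{BenYar90} excluded a zero energy ground state for tails below
$|x|^{-2}(3/4+1/\ln|x|)$. Gridnev and Garcia \cite{GriGar07} showed that a
critical potential does bind if its tail lies above $C|x|^{-2}$ with $C>3/4$.
Hundertmark, Jex, and Lange \cite[Theorems 1.3 and 1.7]{HJL23} then located
the borderline in all dimensions, with arbitrarily many logarithmic
corrections. Their argument is built on Agmon's comparison principle
\cite{Agm85}. It has since been adapted to lattices \cite{JexSta} and to
moments of the ground state \cite{Jex26}, and we know of no other proof of the
full result. The purpose of this paper is to give a simpler one.

We work under the following hypothesis, where $V_\pm=\max(\pm V,0)$.

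\begin{assumption}\label{assumption}
The potential $V\in L^1_{loc}(\R^d)$ is real--valued, and there are constants
$0\le a<1$ and $b\ge0$ with
\begin{equation}\label{eq:form small}
  \|\sqrt{V_-}\psi\|^2
  \le a\big(\|\nabla\psi\|^2+\|\sqrt{V_+}\psi\|^2\big)+b\|\psi\|^2
\end{equation}
for every $\psi$ in
$\calQ\coloneqq\{\psi\in H^1(\R^d):\sqrt{V_+}\psi\in L^2(\R^d)\}$.
\end{assumption}

This is the assumption of \cite{HJL23} without the requirement that $V$ belong
to the local Kato class. The operator $H$ is defined through its quadratic
form on $\calQ$.

Write $\ln_1=\ln$ and $\ln_{k+1}=\ln\circ\ln_k$, and let $e_0=0$ and
$e_{k+1}=e^{e_k}$, so that $\ln_k>0$ on $(e_k,\infty)$. By $\ln_k^{-1}$ we
mean $1/\ln_k$. Empty sums are $0$ and empty products are $1$.

\begin{theorem}[Absence of a zero energy ground state]\label{thm:absence}
Let $V$ satisfy Assumption~\ref{assumption} and let $H\ge0$. Suppose that
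there are $m\in\N_0$ and $R>e_m$ such that
\begin{equation}\label{eq:absence}
  V(x)\le\frac{d(4-d)}{4|x|^2}
   +\frac1{|x|^2}\sum_{j=1}^m\prod_{k=1}^j\ln_k^{-1}(|x|)
  \qquad\text{for }|x|\ge R\,.
\end{equation}
Then zero is not an eigenvalue of $H$.
\end{theorem}

For the complementary statement we use the notion of criticality from
\cite{HJL23}.

\begin{definition}[Critical potential]\label{def:critical}
We call $V$ \emph{critical} if $\sigma(H)=\sigma_{ess}(H)=[0,\infty)$ and the
following holds. Whenever $\lambda>0$ and $W\ge0$ is compactly supported, not
zero almost everywhere, and infinitesimally form bounded with respect to
$-\Delta+V_+$, the operator $H-\lambda W$ has essential spectrum $[0,\infty)$
and a negative eigenvalue.
\end{definition}

\begin{theorem}[Existence of a zero energy ground state]\label{thm:existence}
Let $V$ be a critical potential satisfying Assumption~\ref{assumption}.
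Suppose that there are $m\in\N_0$, $\epsilon>0$, and $R>e_m$ such that
\begin{equation}\label{eq:existence}
  V(x)\ge\frac{d(4-d)}{4|x|^2}
   +\frac1{|x|^2}\sum_{j=1}^m\prod_{k=1}^j\ln_k^{-1}(|x|)
   +\frac{\epsilon}{|x|^2}\prod_{k=1}^m\ln_k^{-1}(|x|)
\end{equation}
for $|x|\ge R$. Then zero is an eigenvalue of $H$.
\end{theorem}

\begin{remark}
The proofs in \cite{HJL23} pass through \emph{pointwise} bounds on
eigenfunctions. Besides the comparison principle, these require strict
positivity of ground states, continuity of eigenfunctions and a uniform
subsolution estimate for Kato class potentials, a Kato type inequality, and
the computation of two families of comparison potentials. The existence proof
also uses tightness in position and momentum and a lemma on convergence in
the form norm.

Both theorems concern only square integrability, and by estimating
\emph{integrals} throughout we avoid all of these steps. Beyond the definition
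of $H$, we use only calculus in $H^1$, Poincar\'e's inequality, Rellich's
theorem, and the fact that a distribution on an interval with nonpositive
second derivative is a concave function. We do not recover the pointwise
bounds, which are not part of the theorems.
\end{remark}

\begin{remark}
The tools we use are known. The function $w$ in Section~\ref{sec:absence} and
the approximation by eigenfunctions of $H-\lambda W$ are taken from
\cite{HJL23}. Averaging a positive solution over spheres is an old device for
this problem, compare \cite{BenYar90,Lie81}, and our change of the radial
variable is the classical one from Sturm--Liouville theory.
Lemma~\ref{lem:support} is an easy case of the strong maximum principle for
integrable potentials. We prove it with Moser's logarithmic test function
\cite{Mos61}, as do Brezis and Ponce \cite{BrePon03}.

The existence proof combines Agmon's weighted identity \cite{Agm82} with
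Hardy's inequality, and two earlier works are particularly close to it. Barth,
Bitter, and Vugalter \cite[Theorem 2.1]{BBV19} obtain zero energy eigenvalues
in this way for $d\ge3$; see also \cite{BBV21} for $d\le 2$, and
\cite[Section 2]{HJL-Helium}, \cite{HJL-Review} for related estimates at
threshold. Their theorem uses the weights $|x|^\alpha$ with $\alpha>1$ and
keeps a fraction of the kinetic energy in reserve, so it does not reach the
logarithmic terms in \eqref{eq:existence}. Nenciu and Nenciu \cite{NenNen09}
use the same two tools to prove essential self--adjointness on bounded
domains. Our weight is the analogue at infinity of the iterated logarithmic
weight which they use at the boundary. Our contribution is the observation
that these elementary arguments give both theorems in full.
\end{remark}

The paper is organized as follows. Section~\ref{sec:prep} fixes notation. In
Section~\ref{sec:absence} we prove Theorem~\ref{thm:absence}: in suitable
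variables the spherical mean of a ground state is concave and nonnegative, so
it cannot decrease, and this is incompatible with square integrability. In
Section~\ref{sec:existence} we prove Theorem~\ref{thm:existence}: the bound
states of $H-\lambda W$ keep a fixed share of their mass in a fixed ball, so
they have a nonzero weak limit along a sequence $\lambda\to0$.

\section{Definitions and preparations}\label{sec:prep}

We write $r=|x|$ and $B_R=\{|x|<R\}$, and identify radial functions on $\R^d$
with functions of $r$. For $\varphi,\psi\in\calQ$ let
\[
  q(\varphi,\psi)\coloneqq
  \int\big(\nabla\ol\varphi\cdot\nabla\psi+V\ol\varphi\psi\big)\,dx\,,
  \qquad q(\psi)\coloneqq q(\psi,\psi)\,.
\]
By \eqref{eq:form small} the integral converges absolutely, the form is
closed, and
\begin{equation}\label{eq:coercive}
  q(\psi)\ge(1-a)\|\nabla\psi\|^2-b\|\psi\|^2\,.
\end{equation}
By definition, $H$ is the self--adjoint operator of this form. In particular,
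$\calD(H)\subset\calQ$, we have $\la\varphi,H\psi\ra=q(\varphi,\psi)$ for
$\varphi\in\calQ$ and $\psi\in\calD(H)$, and $H\ge0$ is equivalent to $q\ge0$.
The space $\calQ$ contains all bounded, compactly supported $H^1$ functions,
and it is preserved under multiplication by bounded Lipschitz functions.

Fix $m\in\N_0$. For $r>e_m$ we abbreviate
\[
  L(r)\coloneqq\prod_{k=1}^m\ln_k(r)>0\,,\qquad
  S(r)\coloneqq\sum_{j=1}^m\prod_{k=1}^j\ln_k^{-1}(r)\ge0\,.
\]
The iterated logarithms enter only through the next lemma.

\begin{lemma}\label{lem:logs}
The function $S$ is nonincreasing, and for every $R>e_m$
\[
  \frac{rL'}{L}=S\,,\qquad
  \int_R^\infty\frac{dr}{rL}=\infty\,,\qquad
  \lim_{r\to\infty}LS^2=0\,.
\]
\end{lemma}

\begin{proof}
Each term of $S$ is decreasing. The chain rule gives
$\ln_{j+1}'=r^{-1}\prod_{k=1}^j\ln_k^{-1}$. Summing over $1\le j\le m$ yields
$(\ln L)'=S/r$, and the case $j=m$ shows that $1/(rL)$ has the unbounded
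primitive $\ln_{m+1}$. Finally, $S=0$ if $m=0$. If $m\ge1$, then
$S\le m/\ln r$ and $L\le(\ln r)(\ln_2r)^{m-1}$ for large $r$.
\end{proof}

We also recall that Hardy's inequality
\begin{equation}\label{eq:Hardy}
  \int|\nabla\varphi|^2\,dx\ge\frac{(d-2)^2}{4}\int\frac{|\varphi|^2}{r^2}\,dx
\end{equation}
holds in \emph{every} dimension for $\varphi\in H^1(\R^d)$ vanishing near the
origin. Indeed, with $A(x)=\frac{d-2}{2}\,x/r^2$, an integration by parts gives
\[
  0\le\|\nabla\varphi+A\varphi\|^2
   =\|\nabla\varphi\|^2-\int\big(\dive A-|A|^2\big)|\varphi|^2\,dx\,,
\]
and $\dive A-|A|^2=(d-2)^2/(4r^2)$.

\section{Proof of the non--existence result}\label{sec:absence}

We will show that a zero energy ground state has to vanish outside $B_R$. The
following lemma explains why this is enough.

\begin{lemma}\label{lem:support}
Let $0\le u\in\calQ$ satisfy $q(\varphi,u)=0$ for all $\varphi\in\calQ$. If
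$u=0$ almost everywhere outside a ball $B$, then $u=0$.
\end{lemma}

\begin{proof}
Take $\chi\in C_0^\infty(\R^d)$ with $\chi=1$ on $B$, and let $\delta>0$. The
function $\varphi=\chi/(u+\delta)$ is bounded, compactly supported, and in
$H^1$, so it lies in $\calQ$. Since $u$ and $\nabla u$ vanish almost
everywhere outside $B$, the equation $q(\varphi,u)=0$ reads
\[
  \int_B\frac{|\nabla u|^2}{(u+\delta)^2}\,dx
  =\int_B\frac{Vu}{u+\delta}\,dx\le\int_BV_+\,dx\,.
\]
The left side is $\|\nabla v_\delta\|^2$ for
$v_\delta=\ln(1+u/\delta)\in H^1(\R^d)$, which vanishes outside $B$. By
Poincar\'e's inequality, $\|v_\delta\|$ stays bounded as $\delta\downarrow0$.
But $v_\delta\uparrow\infty$ on $\{u>0\}$, so this set has measure zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:absence}]
Let $H\psi=0$ and put $u=|\psi|$. Then $u\in\calQ$ and
$0\le q(u)\le q(\psi)=0$, because $|\nabla u|\le|\nabla\psi|$. The
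Cauchy--Schwarz inequality for the nonnegative form $q$ therefore gives
\begin{equation}\label{eq:weak}
  q(\varphi,u)=0\qquad\text{for all }\varphi\in\calQ\,.
\end{equation}

For $r>R$ define
\[
  w(r)\coloneqq r^{-d/2}L(r)^{-1/2}\,,\qquad
  s(r)\coloneqq\int_R^r tL(t)\,dt\,.
\]
Then $s$ is a smooth diffeomorphism of $(R,\infty)$ onto $(0,\infty)$, and
\begin{equation}\label{eq:ws}
  r^{d-1}w^2=\frac1{rL}=\frac1{s'}\,.
\end{equation}
By Lemma~\ref{lem:logs} we have $w'=-\gamma w/r$ with $\gamma=(d+S)/2$, so
\[
  \frac{r^2\Delta w}{w}=\gamma(\gamma+2-d)-r\gamma'
  =\frac{d(4-d)}4+S+\frac{S^2}4-\frac{rS'}2\,.
\]
The last two terms are nonnegative. Hence \eqref{eq:absence} implies
$(\Delta-V)w\ge0$ for $r>R$.

Let $\bar u(r)$ be the mean of $u$ over the sphere $\{|x|=r\}$, which consists
of two points if $d=1$. Define $0\le h\in L^1_{loc}(0,\infty)$ by
\[
  \bar u(r)=w(r)\,h(s(r))\,.
\]
We claim that $h$ is concave. Given $0\le\eta\in C_0^\infty(0,\infty)$,
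consider $\varphi=w\,\eta(s)\in C_0^\infty(\{|x|>R\})$. The product rule
$\Delta(wg)=g\Delta w+(r^{d-1}w)^{-1}(r^{d-1}w^2g')'$ for radial $g$, together
with \eqref{eq:ws}, gives
\[
  (\Delta-V)\varphi
  =\eta(s)\,(\Delta-V)w+\frac{\eta''(s)\,s'}{r^{d-1}w}
  \ge\frac{\eta''(s)\,s'}{r^{d-1}w}\,.
\]
Multiply by $u\ge0$ and integrate in polar coordinates. By \eqref{eq:weak},
\[
  0=\int u\,(\Delta-V)\varphi\,dx
  \ge|\mathbb S^{d-1}|\int_0^\infty h(s)\,\eta''(s)\,ds\,.
\]
Thus $h''\le0$ as a distribution, and $h$ is concave after a change on a null
set.

A nonnegative concave function on $(0,\infty)$ is nondecreasing, since a chord
of negative slope would force it to tend to $-\infty$. For every $\rho>R$,
Jensen's inequality on spheres and \eqref{eq:ws} now yield
\[
  \frac{\|u\|^2}{|\mathbb S^{d-1}|}
  \ge\int_\rho^\infty\bar u^2\,r^{d-1}\,dr
  \ge\int_\rho^\infty\frac{h(s(\rho))^2}{rL(r)}\,dr\,.
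\]
By Lemma~\ref{lem:logs} the right side is infinite unless $h(s(\rho))=0$. So
$h=0$, that is, $u$ vanishes almost everywhere outside $B_R$.
Lemma~\ref{lem:support} gives $u=0$, and hence $\psi=0$.
\end{proof}

\section{Proof of the existence result}\label{sec:existence}

We need one estimate, which is uniform in the energy and the coupling
constant.

\begin{lemma}\label{lem:mass}
Let $V$ satisfy Assumption~\ref{assumption} and \eqref{eq:existence}, with $R$
so large that $LS^2\le2\epsilon$ on $[R,\infty)$. If $\psi\in\calD(H)$ solves
$(H-\lambda\ind_{B_R})\psi=E\psi$ with $\lambda\in\R$ and $E\le0$, then
\begin{equation}\label{eq:mass}
  \int_{|x|>2R}|\psi|^2\,dx
  \le\frac{8L(2R)}{\epsilon}\int_{B_{2R}}|\psi|^2\,dx\,.
\end{equation}
\end{lemma}

\begin{proof}
For $N>2R$ consider the bounded Lipschitz weight
\[
  F(r)\coloneqq
  \begin{cases}
    0 & \text{if } r\le R\,,\\
    2(r-R)\sqrt{L(2R)} & \text{if } R\le r\le2R\,,\\
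    r\sqrt{L(r)} & \text{if } 2R\le r\le N\,,\\
    N\sqrt{L(N)} & \text{if } r\ge N\,.
  \end{cases}
\]
Both $F\psi$ and $F^2\psi$ are in $\calQ$, and by the product rule
\[
  |\nabla(F\psi)|^2-(F')^2|\psi|^2
  =\re\big(\nabla(F^2\ol\psi)\cdot\nabla\psi\big)\,.
\]
Since $F$ vanishes on $B_R$, it follows that
\[
  q(F\psi)-\|F'\psi\|^2=\re\la F^2\psi,H\psi\ra=E\|F\psi\|^2\le0\,.
\]
Applying Hardy's inequality \eqref{eq:Hardy} to $F\psi$, we obtain
\begin{equation}\label{eq:Agmon}
  \int_{|x|>R}\big(UF^2-(F')^2\big)|\psi|^2\,dx\le0\,,
  \qquad U\coloneqq V+\frac{(d-2)^2}{4r^2}\,.
\end{equation}
Because $d(4-d)+(d-2)^2=4$, the hypothesis \eqref{eq:existence} says precisely
that
\[
  r^2U\ge1+S+\frac\epsilon L\qquad\text{for }r\ge R\,.
\]
In particular $U\ge0$ there. So $UF^2-(F')^2$ is at least $-4L(2R)$ for
$R<r<2R$, and it is nonnegative for $r>N$. For $2R<r<N$, Lemma~\ref{lem:logs}
gives $F'=\sqrt L\,(1+S/2)$, and therefore
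\[
  UF^2-(F')^2\ge L(1+S)+\epsilon-L\Big(1+\frac S2\Big)^2
  =\epsilon-\frac{LS^2}4\ge\frac\epsilon2\,.
\]
Inserting these three bounds into \eqref{eq:Agmon} yields
\[
  \frac\epsilon2\int_{2R<|x|<N}|\psi|^2\,dx
  \le4L(2R)\int_{B_{2R}}|\psi|^2\,dx\,,
\]
and \eqref{eq:mass} follows as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
By Lemma~\ref{lem:logs} we may enlarge $R$ so that Lemma~\ref{lem:mass}
applies. The bounded potential $W=\ind_{B_R}$ is admissible in
Definition~\ref{def:critical}. Hence for each $n\in\N$ there are $E_n<0$ and
$\psi_n\in\calD(H)$ with
\[
  H\psi_n=\big(E_n+\tfrac1n\ind_{B_R}\big)\psi_n\,,\qquad\|\psi_n\|=1\,.
\]
From $H\ge0$ we get $E_n\ge-1/n$, and thus $\|H\psi_n\|\le1/n$. By
\eqref{eq:coercive} the sequence $(\psi_n)$ is bounded in $H^1(\R^d)$. Along a
subsequence it converges to some $\psi$ weakly in $H^1(\R^d)$ and, by
Rellich's theorem, strongly in $L^2(B_{2R})$. Lemma~\ref{lem:mass} shows that
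\[
  \int_{B_{2R}}|\psi|^2\,dx=\lim_{n\to\infty}\int_{B_{2R}}|\psi_n|^2\,dx
  \ge\frac{\epsilon}{\epsilon+8L(2R)}\,,
\]
so $\psi\ne0$. For every $\varphi\in\calD(H)$,
\[
  \la H\varphi,\psi\ra=\lim_{n\to\infty}\la\varphi,H\psi_n\ra=0\,.
\]
Since $H$ is self--adjoint, this means that $\psi\in\calD(H)$ and $H\psi=0$.
\end{proof}

\begin{remark}
As in \cite{HJL23}, the existence proof does not need the $\psi_n$ to be
positive or to be ground states. If they all lie in a closed subspace of
$L^2(\R^d)$, such as a symmetry sector, then so does their weak limit $\psi$.
\end{remark}

\end{document}
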